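# Existence of Chimera States on a Ring of Nonlocally Coupled Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence of stationary chimera states in the Kuramoto–Battogtokh model of identical phase oscillators. For positive definite kernels whose Fourier coefficients decay quadratically, the criterion is sharp: a chimera with phase lag $\alpha\in[0,\pi]$ exists if and only if the kernel is not constant and $0<\alpha<\pi/2$. For decreasing kernels of arbitrary range, we construct the classical chimera with one coherent arc for all $\alpha$ slightly below $\pi/2$. When the kernel is weakly modulated, this arc can have any prescribed length.

## 1. Introduction

A population of identical oscillators can split spontaneously into a part that is locked to a common frequency and a part that drifts. Such patterns were discovered by Kuramoto and Battogtokh [7] and named chimera states by Abrams and Strogatz [1]. They have since been found in many models and in chemical, optical and mechanical experiments (see the reviews [10, 11]).

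We study the model in which they were first explained, a ring $\mathbb T=\mathbb R/2\pi\mathbb Z$ of phases governed by

$$\partial_t\psi(x,t)=\omega-\int_{\mathbb T}G(x-y)\sin\big(\psi(x,t)-\psi(y,t)+\alpha\big)\,dy. \tag{1}$$

Here $G$ is an even coupling kernel and $\alpha$ is the phase lag. Standard choices are the exponential kernel $G\propto e^{-\kappa|x|}$ on $[-\pi,\pi]$, the cosine kernel $G\propto1+A\cos x$, and the top-hat kernel. Stationary states solve a complex nonlinear eigenvalue problem, known as the self-consistency equation. Its nonlinearity has a square root singularity exactly where locking begins.

Knowledge of this equation comes mainly from numerics and local expansions. It was solved numerically for the exponential kernel in [7]. For the cosine kernel, Abrams and Strogatz [1, 2] reduced it to four real equations. They studied these by numerical continuation and by a formal expansion in small $A$, and found a family of chimeras joining a drifting state to the synchronous one. Omel'chenko [9] developed a bifurcation scheme and a spectral theory for general kernels, starting from local branches that issue from spatially uniform states. Antiphase chimeras were computed for trigonometric kernels in [13]. For the periodized exponential kernel, Smirnov, Osipov and Pikovsky [12] integrated the case $\alpha=\pi/2$, perturbed it formally, and followed several branches numerically to smaller lags.

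Abrams and Strogatz [2, Section I.B] observed that global coupling and $\alpha=0$ each rule out chimeras. Since simulations show chimeras only near $\alpha=\pi/2$, they asked whether such states appear as soon as $\alpha\ne0$ or only beyond a threshold. They also asked from which states chimeras branch off. To our knowledge, there has been no proof of existence over the full range of lags for a general class of kernels, nor a proof that the classical chimera exists for general decreasing kernels.

We show that there is no threshold. For a class containing all exponential and cosine kernels, chimeras exist for every $\alpha\in(0,\pi/2)$, without any smallness assumption (Theorem 3.4 and Corollary 3.5). These states are of antiphase type. We then construct the classical chimera, which has a single coherent arc, for general decreasing kernels and $\alpha$ near $\pi/2$ (Theorem 4.4). For weakly modulated kernels of general shape we obtain the whole family predicted in [1, 2], with every length of the coherent arc (Theorem 4.5). It follows that every exponential kernel supports chimeras with any prescribed coherent fraction (Corollary 4.6). All results concern existence in the continuum limit. We make no claim about stability, and the antiphase states examined numerically in [12] are unstable.

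Section 2 recalls the self-consistency equation and gives necessary conditions for chimeras. Section 3 treats arbitrary phase lags, and Section 4 treats states with one coherent arc. Some kernel estimates are proved in the Appendix.

## 2. Model Derivation and Basic Properties

### 2.1 The Self-Consistency Equation

We follow [2, 7]. Pass to a frame rotating with frequency $\omega-\Delta$. Let $u(x)$ be the mean of $e^{i\psi}$ under the local distribution of phases at $x$, and suppose that $W=G*u$ does not depend on time.

If $\Delta=0$, no oscillator drifts. The reflection $\psi\mapsto-\psi$ replaces $(\Delta,\alpha)$ by $(-\Delta,-\alpha)$, so we may take $\Delta>0$. With $\beta=\pi/2-\alpha$ and $w=e^{i\beta}W/\Delta$, the phase at $x$ obeys

$$\dot\psi=\Delta\big(1-|w|\cos(\psi-\arg w)\big).$$

Where $|w|>1$, the oscillators sit at the stable equilibrium of this equation. Where $|w|<1$, they drift and are distributed according to its invariant density. In both cases $u=h(w)$, where

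$$h(w)=\frac{w}{1+\eta},\qquad \eta=\begin{cases}\sqrt{1-|w|^2},&|w|\le1,\\ i\sqrt{|w|^2-1},&|w|\ge1.\end{cases}$$

The function $h$ is continuous, commutes with rotations, and satisfies $|h|\le1$. Stationary states are therefore the continuous solutions of

$$\mu w=G*h(w),\qquad \mu=\Delta e^{-i\beta}\neq0. \tag{2}$$

A solution is a **chimera** if the coherent set $\{|w|>1\}$ and the incoherent set $\{|w|<1\}$ are both nonempty. Allowing for the reflection, (1) has a chimera at lag $\alpha$ precisely when (2) has one with $\beta=\pi/2-\alpha$ or $\beta=\pi/2+\alpha$ modulo $2\pi$.

### 2.2 Basic Properties of Stationary States

Throughout, $G$ is real, even and integrable, and $g_k=\int_{\mathbb T}G(x)\cos kx\,dx$. We write $\langle f\rangle$ for the mean over $\mathbb T$, and set $(f_1,f_2)=\langle f_1\bar f_2\rangle$ and $\|f\|^2=(f,f)$. For real $f$ we put $\operatorname{sd}f=\|f-\langle f\rangle\|$.

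For $w\not\equiv0$, define

$$I_1=\langle1-\operatorname{Re}\eta\rangle\in(0,1],\qquad I_2=\Big\langle\sqrt{(|w|^2-1)_+}\Big\rangle\ge0.$$

**Lemma 2.1.** *If $w\not\equiv0$ solves (2) and $u=h(w)$, then*

$$\mu(I_1+iI_2)=(G*u,u)\in\mathbb R\setminus\{0\}.$$

*Hence $\beta\equiv\arctan(I_2/I_1)$ modulo $\pi$. The congruence holds modulo $2\pi$ if $(G*u,u)>0$.*

*Proof.* Since $(1+\eta)(1-\eta)=|w|^2$, we have $w\bar u=1-\bar\eta$, and so $(w,u)=I_1+iI_2$. Take the inner product of (2) with $u$, and use that convolution with $G$ is self-adjoint. ∎

A chimera has $I_2>0$, so its lag is not a multiple of $\pi/2$. If all $g_k\ge0$, then necessarily $\beta\in(0,\pi/2)$ modulo $2\pi$. If $G$ is constant, then $w$ is constant and there is no chimera.

## 3. Chimeras with Arbitrary Phase Lag

We prescribe the amplitude of $w$ and let the lag be determined by the solution. The topological tool, here and in Section 4, is the following continuation form of Schauder's theorem [3, 8].

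**Theorem 3.1** (Leray–Schauder, Browder). *Let $\mathcal X$ be a nonempty closed convex subset of a Banach space and $J$ a compact interval. Let $T:J\times\mathcal X\to\mathcal X$ be continuous with relatively compact range. Then $\{(t,\xi):T(t,\xi)=\xi\}$ is compact and has a connected subset that projects onto $J$.*

The difficulty is to keep $\mu$ away from zero as the amplitude grows. We do so by bounding the angle between $z$ and $h(z)$ uniformly in the amplitude.

### 3.1 An Estimate for the Nonlinearity

**Lemma 3.2.** *Let $z:\mathbb T\to\mathbb C$ be continuous, $X=|z|^2$, and $\delta=\min_{c\in\mathbb C}\|z-c\,h(z)\|$. Then*

$$\delta^2\le\tfrac12\langle X\rangle+\tfrac1{54}\langle X^2\rangle,\qquad \delta^2\le\tfrac12\operatorname{sd}X+\tfrac1{10}. \tag{3}$$

*Proof.* Put $u=h(z)$ and $t=\sqrt{(X-1)_+}$. As $z=(1+\eta)u$, every $c\in\mathbb C$ gives

$$\delta^2\le\big\langle|u|^2|\eta-c|^2\big\rangle.$$

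Where $X\ge1$ we have $|u|=1$ and $\eta=it$. Where $X<1$ we have $t=0$, $\eta\in(0,1]$ and $|u|^2=(1-\eta)/(1+\eta)\le X$.

First take $c=(1+i)/2$. Where $X<1$, we have $|\eta-c|^2\le1/2$, so the integrand is at most $X/2$. Elsewhere it equals $X/2+t(t-2)/2$. Since $(t-3)^2(t+6)\ge0$, we have $t(t-2)/2\le t^4/54\le X^2/54$. This proves the first bound.

Next take $c=i\langle t\rangle$. On $[0,1]$ we have $\eta^2(1-\eta)/(1+\eta)\le1/10$, because this function is at most $1/12$ for $\eta\le1/2$ and at most $8/81$ for $\eta\ge1/2$. The integrand is therefore at most $(t-\langle t\rangle)^2+1/10$ everywhere.

Let $m=\langle t^2\rangle$ and $\sigma=\operatorname{sd}(t^2)$. We may assume $m>0$. Hölder's inequality gives $m^3\le\langle t\rangle^2(m^2+\sigma^2)$, whence

$$(\operatorname{sd}t)^2=m-\langle t\rangle^2\le\frac{m\sigma^2}{m^2+\sigma^2}\le\frac\sigma2.$$

Finally $\sigma\le\operatorname{sd}X$, since $t^2$ is a 1-Lipschitz function of $X$. ∎

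### 3.2 Existence of Antiphase Chimeras

Call $n\ge1$ a **dominant mode** of $G$ if $g_n\ne0$ and

$$|g_{jn}|\le1.01\,|g_n|/j^2\qquad\text{for all odd }j\ge3.$$

Every nonconstant kernel with $S=\sup_{k\ge1}k^2|g_k|<\infty$ has a dominant mode, since any $n$ with $n^2|g_n|\ge S/1.01$ will do. This includes all nonconstant, continuous, piecewise $C^2$ kernels.

Fix a dominant mode $n$. The functions $e_j=\sqrt2\sin jnx$, with $j$ odd and positive, form an orthonormal basis of

$$E=\{f\in L^2(\mathbb T;\mathbb C):\ f(-x)=-f(x)=f(x+\pi/n)\}.$$

Both $h$ and convolution with $G$ preserve $E$. Let $Q$ be the orthogonal projection of $E$ onto $e_1^\perp$, and let $\mathcal B$ be the closed ball of radius 2 in $QE$. For $q=\sum_{j\ge3}q_je_j\in\mathcal B$, put

$$v=Vq=\sum_{j\ge3}v_je_j,\qquad v_j=\frac{g_{jn}}{g_n}\,q_j.$$

Over odd $j\ge3$ we have $\sum j^{-4}=\pi^4/96-1$ and $\sum j^{-2}=\pi^2/8-1$. Dominance and the Cauchy–Schwarz inequality then give

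$$\|v\|\le0.225,\qquad\sum|v_j|\le0.245,\qquad\sum j|v_j|\le0.98. \tag{4}$$

**Lemma 3.3.** *Let $a>0$, $q\in\mathcal B$, $z=a(e_1+Vq)$, $u=h(z)$ and $u_1=(u,e_1)$. Then $\|Qu\|<2|u_1|$.*

*Proof.* We have $e_1^2=1-\cos2nx$, $e_1\cos2nx=(e_3-e_1)/2$, and $\|e_1e_j\|=1$ for $j\ge3$. Therefore

$$\big(\operatorname{sd}(e_1^2+2e_1\operatorname{Re}v)\big)^2=\tfrac12-2\operatorname{Re}v_3+4\|e_1\operatorname{Re}v\|^2\le0.5+0.45+4(0.245)^2<(1.091)^2.$$

Also $0\le|v|^2\le2(0.245)^2$, so $\operatorname{sd}|v|^2\le0.061$. For $X=|z|^2$ it follows that

$$\langle X\rangle\le1.051a^2,\qquad\operatorname{sd}X\le1.16a^2,\qquad\langle X^2\rangle\le2.46a^4.$$

Apply the first bound in (3) if $a^2\le2.2$, and the second if $a^2\ge2.2$. This gives

$$\frac{\delta^2}{a^2}\le\max\Big\{0.5255+\frac{2.46\cdot2.2}{54},\ 0.58+\frac{0.1}{2.2}\Big\}<0.63. \tag{5}$$

Suppose now that $\|Qu\|\ge2|u_1|$. Since $u\not\equiv0$, we may set $p_1=|u_1|/\|u\|$ and $p_2=\|Qu\|/\|u\|$. Then $p_1^2+p_2^2=1$, $p_1\le1/\sqrt5$ and $p_2\ge2/\sqrt5$. With $\tau=\|v\|\le0.225$, we find

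$$\frac{\delta^2}{a^2}=1+\tau^2-\frac{|(e_1+v,u)|^2}{\|u\|^2}\ge1+\tau^2-(p_1+\tau p_2)^2=(p_2-\tau p_1)^2\ge\frac{1.775^2}5>0.63.$$

This contradicts (5). ∎

The main existence result now follows by continuation in $a$.

**Theorem 3.4** (Existence for every phase lag). *Let $n$ be a dominant mode of $G$. If $g_n>0$, then for every $\alpha\in(0,\pi/2)$ there is a chimera $w\in E$ that vanishes exactly at the zeros of $\sin nx$. If $g_n<0$, the same holds for every $\alpha\in(\pi/2,\pi)$.*

*Proof.* By Lemma 3.3, the formula $T(a,q)=Qu/u_1$ defines a continuous map $[1/2,a_1]\times\mathcal B\to\mathcal B$ for any $a_1>1/2$. Its range is compact, because $T$ depends continuously on $(a,Vq)$ and $V\mathcal B$ is compact in $C(\mathbb T)$.

At a fixed point we have $u=u_1(e_1+q)$, and hence

$$G*u=g_nu_1(e_1+Vq).$$

Thus $w=a(e_1+Vq)$ solves (2) with $\mu=g_nu_1/a\ne0$. Moreover,

$$(G*u,u)=g_n|u_1|^2\big(1+(Vq,q)\big),$$

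which has the sign of $g_n$ because $|(Vq,q)|\le0.45$.

Suppose $g_n>0$. Lemma 2.1 gives $\beta=\arctan(I_2/I_1)$, which is a continuous function on the connected set provided by Theorem 3.1. At $a=1/2$, (4) gives $|w|<1$, so $\beta=0$. For every $a$ we have $a=(w,e_1)\le\sqrt2\langle|w|\rangle$, and therefore

$$I_2/I_1\ge\langle|w|\rangle-1\ge a/\sqrt2-1.$$

Since $a_1$ is arbitrary, $\beta$ takes every value in $(0,\pi/2)$.

Whenever $\beta>0$ we have $I_2>0$, so the coherent set is nonempty. The last bound in (4), with $|\sin jy|\le j|\sin y|$, gives $|w-ae_1|\le0.98a|e_1|$. This identifies the zeros of $w$ and shows that the incoherent set is nonempty.

If $g_n<0$, the same argument yields every $\beta\in(\pi,3\pi/2)$. These are the values $\pi/2+\alpha$ with $\alpha\in(\pi/2,\pi)$. ∎

Together with Section 2.2, this gives a complete criterion.

**Corollary 3.5** (Sharp existence criterion). *Suppose that $g_k\ge0$ for all $k\ge0$ and $\sup_kk^2g_k<\infty$. For $\alpha\in[0,\pi]$, equation (1) has a stationary chimera if and only if $G$ is not constant and $0<\alpha<\pi/2$.*

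The corollary applies to the cosine kernel for all $A>0$. It applies to the exponential kernel for all $\kappa>0$, since there $g_k$ is a positive multiple of $(1-(-1)^ke^{-\kappa\pi})/(\kappa^2+k^2)$.

*Remark.* For a kernel with jumps, $g_k$ decays only like $1/k$, and a dominant mode need not exist. Such kernels are covered below for $\alpha$ near $\pi/2$. We leave their remaining lags open.

## 4. Chimeras with a Single Coherent Arc

A **classical chimera of half-width $L\in(0,\pi)$** is an even solution of (2) such that $|w|$ is strictly decreasing on $[0,\pi]$ and $|w(L)|=1$. Its coherent set is $(-L,L)$.

**Assumptions on the kernel.** In Sections 4.1 and 4.2 we require that

1. $G$ is bounded and nonnegative, with $\int_{\mathbb T}G=1$;
2. $G$ is nonincreasing and not constant on $(0,\pi)$;
3. $G$ is Lipschitz continuous near $0$ and near $\pi$.

All three standard kernels qualify, the cosine kernel for $0<A\le1$.

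Since $G'$ is a finite measure, convolution with $G$ maps $C(\mathbb T)$ boundedly into $C^1(\mathbb T)$. If $u$ is even, continuous and of bounded variation, then for $x\in[0,\pi]$

$$(G*u)'(x)=\int_0^\pi K(x,y)\,du(y),\qquad K(x,y)=G(x-y)-G(x+y)\ge0. \tag{6}$$

We will prescribe $L$ and use the positivity of $K$ to obtain monotonicity. For real aggregation–diffusion equations, differentiating to reach this kernel is due to Burger, Di Francesco and Franek [4]. Its combination with Schauder's theorem at a prescribed free boundary is due to Burger, Fetecau and Huang [5]. In (2) the phase of $w$ contributes a term of indefinite sign, so positivity is lost. We therefore truncate the fixed point map, and afterwards show that the truncations are inactive.

Let $\mathcal K$ be the operator with kernel $K$ on $[0,\pi]$, and let $K_N$ be the kernel of $\mathcal K^N$. The next lemma is proved in the Appendix.

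**Lemma 4.1.** *We have $g_1>0$. There are constants $c,C,y_0>0$ and an integer $N$ such that, for $x,y\in[0,\pi]$:*

1. *$\mathcal K\sin=g_1\sin$ and $\mathcal K1\le C\sin$;*
2. *$K(x,y)\le C\sin x$ whenever $y\le y_0$;*
3. *$K_N(x,y)\ge c\sin x\sin y$, and the convolution power $G^{*N}$ is at least $c$ on $\mathbb T$.*

### 4.1 The Fixed Point Map

Functions on $[0,\pi]$ are extended evenly, and integrals without limits are over $[0,\pi]$. Write $[t]_a^b=\min\{\max\{t,a\},b\}$. A **profile** is a continuous nondecreasing function $\varphi$ with $\varphi(0)=0$ and $\varphi(\pi)=1$.

Let $\mathcal D\subset C[0,\pi]$ be a nonempty closed convex set of profiles, let $0<s_0<s_1<1$, and put

$$\mathcal X=\mathcal D\times[s_0,s_1]\times\{\vartheta\in C[0,\pi]:|\vartheta|\le\pi/8\}.$$

For $L\in[0,\pi)$ and $(\varphi,s,\vartheta)\in\mathcal X$, define

$$r=\frac{1-s\varphi}{1-s\varphi(L)},\qquad u=h(r)e^{i\vartheta}=\rho e^{i\theta},\qquad\theta=\vartheta-\gamma,\qquad\gamma=\arccos\min\{1,1/r\}.$$

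Both $\rho$ and $\gamma$ are nonincreasing. On $[0,L]$ we have $\rho=1$, while on $[L,\pi]$ we have $\rho=h(r)$ and $\gamma=0$.

Since $\theta\in[-5\pi/8,\pi/8]$ and $\rho\ge(1-s_1)/2$, we can write $G*u=Re^{i\Theta}$ with $R,\Theta\in C^1$ and

$$\tfrac12(1-s_1)\cos\tfrac{3\pi}8\le R\le1,\qquad\min\theta\le\Theta\le\max\theta. \tag{7}$$

Set

$$P=-(G*\rho)'=\int K(\cdot,y)\,|d\rho(y)|,\qquad M=\int\sin y\,|d\rho(y)|,\qquad f=[-R']_{P/2}^{2P}.$$

By Lemma 4.1(1) and the symmetry of $K$,

$$\int P\sin x\,dx=g_1M,\qquad\int P\le CM. \tag{8}$$

The map is $T(L;\varphi,s,\vartheta)=(\tilde\varphi,\tilde s,\tilde\vartheta)$, where

$$\tilde\varphi(x)=\frac{\int_0^xf}{\int f},\qquad\tilde s=\Big[\frac{\int f}{R(0)}\Big]_{s_0}^{s_1},\qquad\tilde\vartheta=[\Theta-\Theta(0)]_{-\pi/8}^{\pi/8}.$$

We also put $m(L)=\inf_{\varphi\in\mathcal D}\int_L^\pi\sin y\,d\varphi$. The next lemma uses the square root singularity of $h$ to keep fixed points away from the spatially uniform states, which correspond to $s=0$.

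**Lemma 4.2.** *Suppose $m(L_1)>0$ and $s_0<g_1^2m(L_1)^2/32$. Then $T$ is well defined and continuous on $[0,L_1]\times\mathcal X$, and the functions $\tilde\varphi,\tilde\vartheta$ are uniformly Lipschitz. In particular, $T$ has relatively compact range. Moreover $M\ge m(L)\sqrt{s/8}$, and every fixed point satisfies*

$$s=\min\Big\{s_1,\frac{\int f}{R(0)}\Big\}\ge\min\Big\{s_1,\frac{g_1^2m(L)^2}{32}\Big\}. \tag{9}$$

*Proof.* On $(0,1)$ we have $h'(r)=1/(\eta(1+\eta))\ge1/(2\eta)$. On $[L,\pi]$ we have $1-s\le r\le1$, so $\eta^2\le2s$. Also $|dr|\ge s\,d\varphi$. Hence $|d\rho|\ge\sqrt{s/8}\,d\varphi$ on $[L,\pi]$, which gives the bound on $M$. By (7) and (8),

$$\frac{\int f}{R(0)}\ge\int f\ge\frac{g_1M}2\ge g_1m(L)\sqrt{s/32}. \tag{10}$$

So $\int f$ is bounded away from zero. The functions $P$, $R'$ and $\Theta'$ are uniformly bounded and depend continuously on the data in the supremum norm. This proves the assertions about $T$.

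If $s=s_0$, the right side of (10) exceeds $s_0$, so $\tilde s>s_0$. A fixed point therefore has $s>s_0$, which gives the equality in (9). The inequality then follows from (10). ∎

**Lemma 4.3.** *Consider a fixed point with $s<s_1$ and $\vartheta=\Theta-\Theta(0)$, and let $\Omega=\max\theta-\min\theta$. Then*

$$|R'(x)+P(x)|\le\tfrac12\Omega^2P(x)+\Omega\int K(x,y)\big(|\vartheta'(y)|\,dy+|d\gamma(y)|\big). \tag{11}$$

*Suppose in addition that $|R'+P|\le P/2$, and that $P>0$ on $(0,\pi)$. Then $w=re^{i\vartheta}$ solves (2) with*

$$\beta=\arctan(I_2/I_1)\in[0,\gamma(0)].$$

*For $L=0$ we have $\beta=0$. For $L>0$ we have $\beta>0$, and $w$ is a classical chimera of half-width $L$.*

*Proof.* We have $du=e^{i\theta}(d\rho+i\rho\,d\theta)$. Multiply (6) by $e^{-i\Theta(x)}$ and take real parts:

$$-R'(x)=\int K(x,y)\Big[\cos\big(\theta(y)-\Theta(x)\big)\,|d\rho(y)|+\rho(y)\sin\big(\theta(y)-\Theta(x)\big)\,d\theta(y)\Big].$$

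By (7), $|\theta(y)-\Theta(x)|\le\Omega$, and (11) follows.

Under the additional hypotheses, $f=-R'$ and $f>0$ on $(0,\pi)$. By (9), $1-s\varphi=R/R(0)$. Hence $r=R/R(L)$ is strictly decreasing, and

$$G*h(w)=Re^{i\Theta}=R(L)e^{i\Theta(0)}w.$$

This is (2) with $\beta=-\Theta(0)\in[-\pi/8,5\pi/8]$. In this range, Lemma 2.1 forces $\beta=\arctan(I_2/I_1)$. Since $I_1+iI_2=\langle r\rho e^{i\gamma}\rangle$, we have $\beta\le\gamma(0)$. Finally, $I_2>0$ exactly when $L>0$. ∎

### 4.2 General Decreasing Kernels

**Theorem 4.4** (Existence of classical chimeras). *Under Assumptions 1–3 there are $L_0,\beta_0>0$ with the following properties. Every $L\in(0,L_0]$ is the half-width of a classical chimera. For every $\alpha\in[\pi/2-\beta_0,\pi/2)$ there is a classical chimera with lag $\alpha$.*

*Proof.* By (8), whenever $M>0$ we have

$$\int\sin y\,d\tilde\varphi\ge c_0:=\min\{1/2,\ g_1/(4C)\}.$$

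Let $\mathcal D$ consist of all profiles with $\int\sin y\,d\varphi\ge c_0$. This set is closed and convex, and it contains $(1-\cos x)/2$. For $L_1=c_0/2$ we have $m(L_1)\ge c_0/2$.

With $c$ and $N$ from Lemma 4.1, put $c_*=\min\{1,2^{-N}cc_0\}$ and $s_1=1-c_*/2$. Choose $s_0$ as in Lemma 4.2. Then $T$ maps $[0,L_1]\times\mathcal X$ into $\mathcal X$, and Theorem 3.1 applies.

*Step 1: at $L=0$, every fixed point has $\vartheta=0$.* Here $\theta=\vartheta$. By (7), the range of $\Theta$ lies in that of $\vartheta$. On the other hand, $\vartheta$ is the truncation of $\Theta-\Theta(0)$, and an active truncation would strictly reduce the oscillation. Hence the truncation is inactive and the two ranges coincide, so $\Theta=\vartheta$.

At a maximum point $x$ of $\vartheta$ we obtain

$$\int_{\mathbb T}G(x-y)\rho(y)\sin\big(\vartheta(y)-\vartheta(x)\big)\,dy=0.$$

The integrand is nonpositive, and $G>0$ near $0$. The set of maximum points is therefore open as well as closed, and $\vartheta\equiv\vartheta(0)=0$.

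*Step 2: at $L=0$, every fixed point has $s<s_1$.* By Step 1, $R=G*h(r)$ and $f=P=-R'$. Using (9),

$$R=R(0)-\varphi\int f\le R(0)(1-s\varphi)\le r.$$

Since $h(r)\ge r/2$, we get $r\ge\frac12G*r$, and by iteration $r\ge2^{-N}G^{*N}*r$. Also

$$\int r\ge\int(1-\varphi)=\int y\,d\varphi\ge c_0.$$

Lemma 4.1(3) now gives $1-s=r(\pi)\ge c_*$, so $s<s_1$.

*Step 3: small $L$.* The set of fixed points is compact. By Steps 1 and 2, all fixed points with small $L$ have $s<s_1$. Moreover $\max|\vartheta|$, $r(0)-1$ and $\Omega$ tend to zero uniformly as $L\to0$. In particular, $\vartheta=\Theta-\Theta(0)$ for small $L$.

By (9),

$$-r'=\frac{f}{R(0)(1-s\varphi(L))}\ge\frac P2.$$

On $[L,\pi]$ we have $|d\rho|\ge\frac12|r'|\,dy$. For $L\le y_0$, Lemma 4.1(2) therefore yields

$$P\ge\tfrac12\mathcal K|r'|-\tfrac12\int_0^LK(\cdot,y)|r'(y)|\,dy\ge\tfrac14\mathcal KP-C\,(r(0)-1)\sin.$$

Iterate this inequality $N$ times, using $\mathcal K\sin=g_1\sin$, Lemma 4.1(3) and (8). We obtain

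$$P(x)\ge\big(4^{-N}cg_1M-o(1)\big)\sin x\qquad\text{as }L\to0.$$

By Lemma 4.2, $M$ is bounded below by a positive constant. Thus $P\ge c'\sin$ for all small $L$, with $c'>0$ independent of $L$.

The functions $\vartheta$ are uniformly Lipschitz. The measure $|d\gamma|$ is supported in $[0,L]$ and has mass at most $\pi/2$. By Lemma 4.1(1) and (2), the integral in (11) is at most a constant times $\sin x$. Since $\Omega\to0$, we conclude that $|R'+P|\le P/2$ at all fixed points with $L\le L_0$, for some $L_0>0$.

By Lemma 4.3, all these fixed points solve (2). Theorem 3.1 gives a connected set of them that projects onto $[0,L_0]$. On this set $\beta$ is continuous and vanishes exactly when $L=0$. It therefore takes every value in some interval $(0,\beta_0]$. ∎

### 4.3 Weakly Modulated Kernels

Suppose now that $G$ is Lipschitz continuous, $\int_{\mathbb T}G=1$, and

$$\frac\varepsilon\Lambda\sin x\le-G'(x)\le\varepsilon\qquad\text{for almost every }x\in(0,\pi), \tag{12}$$

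where $\varepsilon>0$ and $\Lambda\ge1$. Assumptions 1–3 hold when $\varepsilon\le1/(2\pi^2)$.

**Theorem 4.5** (Every length of the coherent arc). *For each $\Lambda$ there is $\varepsilon_0>0$ such that the following hold whenever $G$ satisfies (12) with $\varepsilon\le\varepsilon_0$.*

1. *Every $L\in(0,\pi)$ is the half-width of a classical chimera.*
2. *For every $\alpha<\pi/2$ sufficiently close to $\pi/2$ there are at least two classical chimeras with lag $\alpha$, one with $L<\pi/2$ and one with $L>\pi/2$.*

*Proof.* In this proof, $C$ denotes constants that depend only on $\Lambda$. Integrating (12) between $|x-y|$ and $\min\{x+y,2\pi-x-y\}$ gives

$$\frac{2\varepsilon}\Lambda\sin x\sin y\le K(x,y)\le\pi\varepsilon\min\{\sin x,\sin y\}.$$

Consequently

$$\frac{2\varepsilon}\Lambda M\sin x\le P(x)\le\pi\varepsilon M, \tag{13}$$

and so $\tilde\varphi'\ge c_1\sin$ with $c_1=1/(2\pi^2\Lambda)$.

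Let $\mathcal D$ consist of all profiles with $d\varphi\ge c_1\sin y\,dy$. Then $m(L)>0$ for every $L<\pi$. Fix any $L_1<\pi$, take $s_1=1/2$, and choose $s_0$ as in Lemma 4.2. Again $T$ maps $[0,L_1]\times\mathcal X$ into $\mathcal X$.

Consider a fixed point. The total variation of $\rho$ is at most 1, so $M\le\min\{1,\pi-L\}$. By (7), (9) and (13), we have $s\le C\varepsilon M$. Writing $\Omega=\max\theta-\min\theta$, the identity

$$R(x)\Theta'(x)=\int_{\mathbb T}G'(x-y)\rho(y)\sin\big(\theta(y)-\Theta(x)\big)\,dy$$

gives $|\Theta'|\le C\varepsilon\Omega$. For small $\varepsilon$, therefore, $s<s_1$ and $\vartheta=\Theta-\Theta(0)$.

It also follows that $\Omega\le\gamma(0)+C\varepsilon\Omega$, so $\Omega\le2\gamma(0)$ for small $\varepsilon$. Since $r(0)=\sec\gamma(0)$,

$$\gamma(0)^2\le2(r(0)-1)\le4s\le C\varepsilon M. \tag{14}$$

Inserting these bounds in (11) and using (13), we find

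$$|R'+P|\le C\varepsilon P+C\varepsilon^2M\sin x\le C\varepsilon P.$$

Thus Lemma 4.3 applies to every fixed point once $\varepsilon\le\varepsilon_0(\Lambda)$. As $\varepsilon_0$ does not depend on $L_1$, Theorem 3.1 proves the first assertion.

For the second, consider a fixed point with $L=\pi/2$. By (9), $s\ge s_*$ for a constant $s_*>0$ independent of $L_1$ and $s_0$. On $[0,\pi/2]$ we then have $r-1\ge s_*c_1\cos x$. Hence $I_2\ge s_*c_1/\pi$, and

$$\beta\ge\beta_*:=\arctan(s_*c_1/\pi).$$

On the other hand, $\beta=0$ at $L=0$, and (14) gives $\beta\le C\sqrt{\pi-L}$ for all $L$.

Given $b\in(0,\beta_*)$, choose $L_1>\pi/2$ with $C\sqrt{\pi-L_1}<b$. Apply Theorem 3.1 separately on $[0,\pi/2]$ and on $[\pi/2,L_1]$. Each of the two connected sets contains a solution with $\beta=b$, and neither of these solutions has $L=\pi/2$. ∎

*Remark.* The proof also identifies the two ends of the family. At $L=0$ the solution is real and nonconstant, and it reaches the locking threshold at one point. As $L\to\pi$ we have $M\to0$, so $w\to1$ uniformly and $\beta\to0$. These are the modulated drift state and the synchronous state found in [1, 2] for the cosine kernel.

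### 4.4 Prescribed Coherent Fraction for Kernels of Arbitrary Range

The smallness condition can be dropped if several coherent arcs are allowed.

**Corollary 4.6.** *Suppose that $\int_{\mathbb T}G=1$, that $G''$ is a finite measure on $\mathbb T$, and that $G''\ge b$ on $(0,2\pi)$ for a constant $b>0$. This holds for every exponential kernel. Then, for all sufficiently large $n$ and every $p\in(0,1)$, there is a chimera whose coherent set consists of exactly $n$ arcs of total length $2\pi p$.*

*Proof.* Define

$$G_n(y)=\frac1n\sum_{j=0}^{n-1}G\Big(\frac{y+2\pi j}n\Big).$$

This kernel is even and has integral one. If $w$ solves (2) for $G_n$, then $w(nx)$ solves (2) for $G$.

Let $B$ be the total variation of the measure $G''$ on $\mathbb T$. Then $G_n''$ has total variation at most $B/n^2$, and $G_n''\ge b/n^2$ on $(0,2\pi)$. Using the symmetry of $G_n$ about $\pi$, we obtain

$$\frac b{n^2}(\pi-y)\le-G_n'(y)\le\frac B{n^2}\qquad\text{for almost every }y\in(0,\pi).$$

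So $G_n$ satisfies (12) with $\varepsilon=B/n^2$ and $\Lambda=B/b$. For large $n$, apply Theorem 4.5 with $L=\pi p$. ∎

## Appendix. Proof of Lemma 4.1

(1) The operator $\mathcal K$ is convolution with $G$ acting on odd functions, so $\mathcal K\sin kx=g_k\sin kx$. The function $\mathcal K1$ is the convolution of $G$ with the odd square wave. It is Lipschitz continuous because $G$ is bounded, and it vanishes at $0$ and $\pi$. Hence $\mathcal K1\le C\sin$.

(2) For small $x$ and $y$, Assumption 3 gives

$$K(x,y)=G(y-x)-G(y+x)\le Cx,$$
$$K(\pi-x,y)=G(\pi+y+x)-G(\pi+y-x)\le Cx.$$

For $x$ away from $0$ and $\pi$, the bound follows from the boundedness of $G$.

(3) The measure $\nu=-dG$ on $(0,\pi)$ is finite, nonnegative and nonzero. Integration by parts gives

$$g_k=\frac2k\int\sin kx\,d\nu.$$

For $k\ge2$ we have $|\sin kx|<k\sin x$ on $(0,\pi)$. Hence $g_1>0$, $|g_k|<g_1$ for $k\ge2$, and $g_k=O(1/k)$. Also $g_1<g_0=1$. For $N\ge4$,

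$$K_N(x,y)=\frac2\pi\sum_{k\ge1}g_k^N\sin kx\sin ky\ge\frac2\pi g_1^N\Big(1-\sum_{k\ge2}k^2\Big|\frac{g_k}{g_1}\Big|^N\Big)\sin x\sin y.$$

The last sum tends to zero as $N\to\infty$, by dominated convergence. In the same way,

$$G^{*N}=\frac1{2\pi}\Big(1+2\sum_{k\ge1}g_k^N\cos kx\Big)\longrightarrow\frac1{2\pi}$$

uniformly. Any sufficiently large $N$ has both required properties. ∎
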